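\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}
\title{Perfect nonlinear functions and semiregular relative difference sets in abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bent and planar functions are a main source of linear codes with few weights, and their graphs are semiregular relative difference sets. This paper studies which abelian $p$-groups, $p$ odd, contain such sets. If a group with invariants $p^{e_1}\geq p^{e_2}\geq\cdots$ contains a $(p^a,p^b,p^a,p^{a-b})$ relative difference set, we prove that $\sum_{i>b}e_i\geq \frac{p-2}{p-1}\cdot\frac a2$. For $a=2c$, $b\leq c$ and $p>c+1$ this condition is also sufficient, with a possible exception only when $e_{b+1}=\lfloor c/b\rfloor+1$. Outside this boundary case, the existence problem is therefore solved for these parameters. For the same primes, a group $H$ of order $p^{2c}$ carries a perfect nonlinear function to $\mathbb{Z}_p^c$ exactly when $H$ has rank at least $c$. For planar relative difference sets of order $p^n$, the rank bound $n+1$ of Blokhuis, Jungnickel and Schmidt is raised to $\frac{3p-4}{2p-2}\,n$, and the group is shown to be elementary abelian when $n\leq 3$ and $p\geq5$.
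\end{abstract}

\section{Introduction}
In what follows $p$ is an odd prime, and all groups are finite, abelian and written additively. A $p$-group $G$ has \emph{type} $(e_1,\ldots,e_s)$ if
$$
G\cong\mathbb{Z}_{p^{e_1}}\times\cdots\times\mathbb{Z}_{p^{e_s}},\qquad e_1\geq\cdots\geq e_s\geq1 .
$$
The number $s$ is the rank of $G$, and we put $e_i=0$ for $i>s$.

Let $1\leq b\leq a$, let $|G|=p^{a+b}$, and let $N$ be a subgroup of order $p^b$. A subset $R$ of $G$ of size $p^a$ is a $(p^a,p^b,p^a,p^{a-b})$ relative difference set if the differences of distinct elements of $R$ avoid $N$ and represent each element of $G\setminus N$ exactly $p^{a-b}$ times. These are the semiregular relative difference sets in $p$-groups, and we call them \emph{$(a,b)$-sets} for short. A function $F:H\to N$ is \emph{perfect nonlinear} if $x\mapsto F(x+h)-F(x)$ takes all values equally often for each $h\neq0$. For $|H|=p^a$ this says that the graph of $F$ is an $(a,b)$-set in $H\times N$ relative to $N$. The case $b=1$ gives bent functions, and the case $b=a$ gives planar functions \cite{DO1968}.

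Tang, Li, Qi, Zhou and Helleseth \cite{TLQZH2016} obtained two-weight and three-weight codes from weakly regular bent functions, among them the components of the known planar functions. Their computations rest on the behavior of the Walsh values in a cyclotomic field. They pointed out that few planar functions are known, and they asked for constructions from more general functions. This leads to a basic question: on which groups do these functions, and $(a,b)$-sets in general, exist?

For $b=1$ and $a=2c$ the answer is known: an $(a,b)$-set exists if and only if $\exp G\leq p^{c+1}$ \cite{Davis1992,MS1995}. For $b\geq2$ the classical necessary condition is $\exp G\leq p^c\exp N$ (see \cite{Pott1995}), and Schmidt \cite{Schmidt1997} found further exponent and rank conditions. The constructions of Davis \cite{Davis1992}, Davis and Jedwab \cite{DJ1997}, and Hou and Sehgal \cite{HS2000} need a large subgroup of small exponent. To our knowledge, no necessary condition matching these constructions was known for general $b$.

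In the planar case, Blokhuis, Jungnickel and Schmidt \cite{BJS2002} proved that an abelian $(q,q,q,1)$ relative difference set of odd order has $q=p^n$ and lies in a group of rank at least $n+1$. It is an old open problem whether the group must be elementary abelian. This is known for $n\leq2$ \cite{MP1995}.

This paper proves the following for a group $G$ of type $(e_1,\ldots,e_s)$ and order $p^{a+b}$.

(1) If $G$ contains an $(a,b)$-set relative to any subgroup, then
\begin{equation}\label{main}
\sum_{i>b}e_i\ \geq\ \frac{p-2}{p-1}\cdot\frac a2 .
\end{equation}
The $b$ largest cyclic factors are thus bounded together, by about the quantity that bounds the single largest factor when $b=1$.

(2) Let $a=2c$, $b\leq c$ and $p>c+1$, and suppose $e_{b+1}\neq\lfloor c/b\rfloor+1$. Then $G$ contains an $(a,b)$-set if and only if $\sum_{i>b}e_i\geq c$.

(3) If $G$ contains an $(n,n)$-set, then its rank is at least $\frac{3p-4}{2p-2}\,n$, and $e_1=e_2$. For $n\leq3$ and $p\geq5$ the group is elementary abelian.

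The main new ingredient is (\ref{main}). Using the divisibility of character sums to restrict a group goes back to Turyn \cite{Turyn1965}. On elementary abelian groups, Hou \cite{Hou2004} and Beierle and Beyne \cite{BB2025} turned it into bounds on algebraic degrees. Polynomials that detect a residue class were used in coding theory by Wilson \cite{Wilson2006}. Our observation is that characters of order $p^e$ detect a residue class modulo $p^{e-1}$, up to the prime above $p$, with a loss of valuation of only $(e-1)/p$ in place of $e-1$. The sufficiency in (2) is proved with the building sets of Davis and Jedwab \cite{DJ1997}.

We do not settle the elementary abelian problem in general. Nor do we answer the question, recalled in \cite{TLQZH2016}, whether the components of all planar functions are weakly regular.

The rest of the paper has five sections. Section II collects facts on cyclotomic fields and proves the lemmas on exponential sums. Section III proves (\ref{main}). Section IV gives the matching construction and the classification. Section V treats planar functions, and Section VI concludes.

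\section{Preliminaries}
For a character $\chi$ of $G$ and a subset $S$ of $G$, write $\chi(S)=\sum_{x\in S}\chi(x)$. Let $G[k]=\{x\in G:kx=0\}$, and let $N^{\perp}$ be the group of characters trivial on $N$. A \emph{transversal} of $N$ is a set meeting each coset of $N$ once. Put $p^*=(-1)^{(p-1)/2}p$.

\subsection{Cyclotomic fields}
The next lemma is standard \cite{Washington1997}.

\begin{lemma}\label{cyc}
Let $\zeta$ be a primitive $p^e$-th root of unity, $e\geq1$, and let $K=\mathbb{Q}(\zeta)$.

{\rm(i)} Exactly one prime of $K$ lies above $p$. Its valuation $v$, normalized by $v(p)=1$, is invariant under the Galois group.

{\rm(ii)} If $\xi\in K$ is a root of unity of order $p^f$, $f\geq1$, then $v(1-\xi)=1/(p^{f-1}(p-1))$.

{\rm(iii)} The number $\sqrt{p^*}$ lies in the $p$-th cyclotomic field. An algebraic integer of $K$ whose conjugates all have modulus $1$ is of the form $\pm\zeta^j$.
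\end{lemma}

From now on $e=e_1$, so that $K$ contains all character values of $G$.

\subsection{Relative difference sets}
In the group ring, the definition of an $(a,b)$-set reads $RR^{(-1)}=p^a+p^{a-b}(G-N)$. Applying characters gives the usual criterion \cite{Pott1995}.

\begin{lemma}\label{crit}
Let $|G|=p^{a+b}$ and $|N|=p^b$. A subset $R$ is an $(a,b)$-set relative to $N$ if and only if it is a transversal of $N$ and $|\chi(R)|^2=p^a$ for all $\chi\notin N^{\perp}$. In that case $\chi(R)=0$ for every nonprincipal $\chi\in N^{\perp}$.
\end{lemma}

\begin{lemma}\label{values}
Let $R$ be an $(a,b)$-set. Then $v(\chi(R))\geq a/2$ for every character $\chi$. If $\chi\notin N^{\perp}$, then $\chi(R)=\pm\sqrt{p^*}^{\,a}\zeta^j$ for some integer $j$.
\end{lemma}
\begin{proof}
For $\chi\in N^{\perp}$ the value is $0$ or $p^a$. Otherwise $\chi(R)\overline{\chi(R)}=p^a$. By Lemma \ref{cyc}(i), $\chi(R)$ generates a power of the prime above $p$ and has valuation $a/2$. So $\chi(R)/\sqrt{p^*}^{\,a}$ is a unit. Its conjugates have modulus $1$, because complex conjugation commutes with the Galois group. Now apply Lemma \ref{cyc}(iii).
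\end{proof}

\begin{lemma}\label{second}
Let $R$ be an $(a,b)$-set, and let $U$ be any subgroup of $G$ of index $p^a$. Then some coset $C$ of $U$ has $|R\cap C|\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
The sum of $|R\cap C|^2$ over the cosets counts the pairs $(r,r')\in R^2$ with $r-r'\in U$. Since $|U|=p^b$,
$$
\sum_C|R\cap C|^2\leq p^a+p^{a-b}(p^b-1)<2p^a .
$$
If $p$ divided every $|R\cap C|$, the sum would be at least $p\sum_C|R\cap C|=p^{a+1}$.
\end{proof}

\subsection{Exponential sums and cosets}
The following lemma approximates the indicator of a residue class by a combination of characters with small denominators.

\begin{lemma}\label{interp}
Let $\xi\in K$ be a root of unity of order $p^f$, $f\geq 1$, and let $0\leq j\leq f$. For $x\in\mathbb{Z}_{p^f}$ define
$$
\varphi(x)=\prod_{i=1}^{p^j-1}\frac{\xi^x-\xi^i}{1-\xi^i}.
$$

{\rm(i)} If $p^j\mid x$, then $v(\varphi(x)-1)>0$. If $p^j\nmid x$, then $v(\varphi(x))>0$.

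{\rm(ii)} We have $\varphi(x)=\sum_l c_l\,\xi^{lx}$ with constants $c_l\in K$ satisfying $v(c_l)\geq-j\,p^{\,j-f}$.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial, so let $j\geq1$. Put $w(y)=v(1-\xi^y)$. By Lemma \ref{cyc}(ii), if $p^k$ divides $y$ exactly and $k<f$, then
\begin{equation}\label{wy}
w(y)=\frac{p^k}{p^{f-1}(p-1)} ,
\end{equation}
while $w(y)=\infty$ if $p^f\mid y$. Two consequences will be used. If $p^j\nmid y$, then $w(y)$ depends only on $y$ modulo $p^j$. If $p^j\mid y_0$ and $p^j\nmid y$, then $w(y_0)>w(y)$.

(i) Suppose $p^j\mid x$. The $i$-th factor equals $1+(\xi^x-1)/(1-\xi^i)$, and the second summand has positive valuation. This gives the first claim.

Suppose $p^j\nmid x$. Then
$$
v(\varphi(x))=\sum_{i=1}^{p^j-1}w(x-i)-\sum_{i=1}^{p^j-1}w(i).
$$
The numbers $x-i$ represent every residue modulo $p^j$ except that of $x$, and the numbers $i$ represent every residue except $0$. All terms cancel except $w(y_0)-w(x)$, where $y_0$ is the number $x-i$ divisible by $p^j$. This difference is positive.

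(ii) The numerator is a polynomial in $\xi^x$ whose coefficients are algebraic integers. For $0\leq k<j$, exactly $p^{j-k-1}(p-1)$ of the indices $i$ are exactly divisible by $p^k$. By (\ref{wy}), the denominator has valuation
$$
\sum_{k=0}^{j-1}p^{j-k-1}(p-1)\cdot\frac{p^k}{p^{f-1}(p-1)}=j\,p^{\,j-f},
$$
which proves (ii).
\end{proof}

\begin{proposition}\label{cosets}
Let $G=\mathbb{Z}_{p^{e_1}}\times\cdots\times\mathbb{Z}_{p^{e_s}}$, and let $S\subseteq G$ satisfy $v(\chi(S))\geq t$ for all characters $\chi$. Let $0\leq j_i\leq e_i$, and put
$$
U=\{x\in G: p^{j_i}\mid x_i\ \text{for all } i\},\qquad
\kappa=\sum_{i=1}^{s}j_i\,p^{\,j_i-e_i}.
$$
If $\kappa<t$, then $p$ divides $|S\cap(g+U)|$ for every $g\in G$.
\end{proposition}
\begin{proof}
Let $\varphi_i$ be the function of Lemma \ref{interp} for $(f,j)=(e_i,j_i)$, and set $\Phi(x)=\prod_i\varphi_i(x_i-g_i)$. By part (ii) of that lemma, $\Phi=\sum_\chi c_\chi\chi$ with $v(c_\chi)\geq-\kappa$. Hence
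$$
v\Big(\sum_{x\in S}\Phi(x)\Big)=v\Big(\sum_\chi c_\chi\,\chi(S)\Big)\geq t-\kappa>0 .
$$
By part (i), $\Phi(x)$ differs from the indicator of $g+U$ at $x$ by an element of positive valuation. So the rational integer $|S\cap(g+U)|$ has positive valuation.
\end{proof}

\section{A bound on the invariants of the group}
This section proves the necessary condition. Nothing is assumed about the structure or the position of $N$.

\begin{theorem}\label{bound}
Let $G$ have type $(e_1,\ldots,e_s)$ and contain an $(a,b)$-set. Then $s>b$ and
$$
\sum_{i>b}e_i\geq\frac{p-2}{p-1}\cdot\frac a2 ,
\qquad\text{equivalently,}\qquad
\sum_{i=1}^{b}(e_i-1)\leq\frac{p}{p-1}\cdot\frac a2 .
$$
\end{theorem}
\begin{proof}
Take any integers $0\leq j_i\leq e_i$ with $\sum_i j_i=a$. The subgroup $U$ of Proposition \ref{cosets} then has index $p^a$. Lemma \ref{values}, Lemma \ref{second} and Proposition \ref{cosets} together give
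\begin{equation}\label{cost}
\sum_{i=1}^s j_i\,p^{\,j_i-e_i}\geq\frac a2 .
\end{equation}

Suppose $s<b$. Then $\sum_{i=1}^s(e_i-1)=a+b-s>a$, so we may choose all $j_i\leq e_i-1$. The left side of (\ref{cost}) is then at most $a/p<a/2$, a contradiction. Hence $s\geq b$.

Now take $j_i=e_i-1$ for $i\leq b$ and $j_i=e_i$ for $i>b$. These integers sum to $a$. With $T=\sum_{i>b}e_i$ we have $\sum_{i\leq b}(e_i-1)=a-T$, and (\ref{cost}) becomes
$$
\frac{a-T}{p}+T\geq\frac a2 .
$$
Both stated inequalities are rearrangements of this one. In particular $T>0$, so $s>b$.
\end{proof}

\begin{remark}
The factor $\frac{p-2}{p-1}$ vanishes at $p=2$. This is as it should be, since $\mathbb{Z}_4^a$ contains a $(2^a,2^a,2^a,1)$ relative difference set (see \cite{Pott1995}), and there $\sum_{i>a}e_i=0$.
\end{remark}

Binary perfect nonlinear functions satisfy Nyberg's bound $b\leq a/2$ \cite{Nyberg1991}. In odd characteristic planar functions violate it. The next corollary shows that going well beyond it forces a large rank.

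\begin{corollary}\label{nyberg}
Let $G$ contain an $(a,b)$-set with $b>\frac{p}{p-1}\cdot\frac a2$. Then
$$
\operatorname{rank}G\geq b+\frac{p-2}{p-1}\cdot\frac a2,
\qquad
\log_p|pG|\leq\frac{p}{p-1}\cdot\frac a2 ,
$$
and $G$ has a direct factor of order $p$.
\end{corollary}
\begin{proof}
By Theorem \ref{bound}, $\sum_{i\leq b}(e_i-1)<b$. Thus $e_i=1$ for $b\leq i\leq s$. It follows that $s=b+\sum_{i>b}e_i$ and $\log_p|pG|=\sum_{i\leq b}(e_i-1)$. Now apply Theorem \ref{bound} again.
\end{proof}

\section{The groups containing a $(2c,b)$-set}
This section shows that Theorem \ref{bound} is essentially sharp when $a=2c$ and $b\leq c$. We use building sets. Lemmas \ref{extend} and \ref{lift} are the two steps of the recursion of Davis and Jedwab \cite{DJ1997}; see also \cite{HS2000}. Existence results of the same kind as Theorem \ref{exist} are given in \cite{DJ1997} when $b$ divides $c$. We need a version with a variable step size, so we give full proofs.

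Let $N$ be a nontrivial subgroup of a $p$-group $G$, and let $m\geq0$. An \emph{$m$-system} on $(G,N)$ is a family $B_1,\ldots,B_t$ of transversals of $N$ with two properties:

(i) $t\,|G/N|=p^{2m}$;

(ii) for each $\chi\notin N^{\perp}$ exactly one of the sums $\chi(B_i)$ is nonzero, and it equals $p^m$ times a root of unity of $p$-power order.

By Lemma \ref{crit}, the member of an $m$-system with $t=1$ is a $(2m,b)$-set, where $|N|=p^b$.

\begin{lemma}\label{extend}
Let $N\leq G_1\leq G$ and $|G/N|\leq p^{2m}$. If $(G_1,N)$ has an $m$-system, then so has $(G,N)$.
\end{lemma}
\begin{proof}
The index $k=[G:G_1]$ divides the number $p^{2m}/|G_1/N|$ of given transversals. Split them into classes of size $k$, and let $g_1,\ldots,g_k$ represent the cosets of $G_1$. Replace each class $B_1,\ldots,B_k$ by $\bigcup_j(g_j+B_j)$. This is a transversal of $N$ in $G$, and its character sum is $\sum_j\chi(g_j)\chi(B_j)$. Both properties follow.
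\end{proof}

\begin{lemma}\label{lift}
Let $A\cong\mathbb{Z}_{p^\ell}^{\,b}$ and $N=A[p]$, and let $B$ be a group of exponent at most $p^\ell$. Fix a cyclic decomposition of $B$, choose $d\geq b$ of its factors, and let $Q$ be the product of their subgroups of order $p$. If $(A\times B/Q,N)$ has an $m$-system, then $(A\times B,N)$ has an $(m+d)$-system.
\end{lemma}
\begin{proof}
Put $G=A\times B$. Identify $Q$ with the additive group of $\mathbb{F}_{p^d}$, and fix a surjective homomorphism $\pi:Q\to N$. For $y\in\mathbb{F}_{p^d}$ let
$$
Q_y=\{\pi(yx)+x:\ x\in Q\}.
$$
Then $N+Q=N\oplus Q_y$.

Each $\chi\notin N^{\perp}$ is trivial on exactly one $Q_y$. Indeed, let $\psi$ be the canonical additive character of $\mathbb{F}_{p^d}$. For $x\in Q$ we can write $\chi(x)=\psi(\alpha x)$ and $\chi(\pi(x))=\psi(\beta x)$, where $\beta\neq0$. So $\chi$ is trivial on $Q_y$ if and only if $\alpha+\beta y=0$.

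Next we find an automorphism of $G$ that fixes $A$ pointwise and maps $Q$ onto $Q_y$. Let $g$ generate a chosen factor, of order $p^f$, and put $x=p^{f-1}g$. Since $f\leq\ell$, there is $u\in A$ with $p^{f-1}u=\pi(yx)$, and then $p^fu=0$. Send $g$ to $g+u$ for each chosen factor, and fix the other factors. This is the required automorphism. Consequently each pair $(G/Q_y,(N+Q)/Q_y)$ is isomorphic to $(A\times B/Q,N)$ and has an $m$-system.

Take the preimages in $G$ of the members of these $p^d$ systems. They are transversals of $N$, because $N+Q=N\oplus Q_y$. Their number is
$$
p^d\cdot\frac{p^{2m}}{|G/(N+Q)|}=\frac{p^{2(m+d)}}{|G/N|}.
$$
Let $\chi\notin N^{\perp}$. Its sum over the preimage of $X\subseteq G/Q_y$ is $p^d\chi(X)$ if $\chi$ is trivial on $Q_y$, and $0$ otherwise. This gives property (ii).
\end{proof}

\begin{proposition}\label{system}
Let $\ell\geq1$, $A\cong\mathbb{Z}_{p^\ell}^{\,b}$ and $N=A[p]$. Let $B$ have order $p^m$ and exponent at most $p^\ell$, where $m\geq b\ell$. Then $(A\times B,N)$ has an $m$-system.
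\end{proposition}
\begin{proof}
We use induction on $\ell$. The rank of $B$ is at least $m/\ell\geq b$. Let $k$ be the number of cyclic factors of $B$ of order $p^\ell$, and put $d=\max(b,k)$. Choose $d$ factors including those $k$, and define $Q$ as in Lemma \ref{lift}. Then $B/Q$ has order $p^{m-d}$ and exponent at most $p^{\ell-1}$. Moreover $m\geq d\ell$, since $m\geq b\ell$ and $m\geq k\ell$. Hence
\begin{equation}\label{room}
m-d\geq d(\ell-1)\geq b(\ell-1).
\end{equation}
By Lemma \ref{lift}, it suffices to find an $(m-d)$-system on $(A\times B/Q,N)$.

If $\ell=1$, then $d=m$ and $A\times B/Q=N$. The single transversal $\{0\}$ is a $0$-system.

If $\ell\geq2$, then $pA\cong\mathbb{Z}_{p^{\ell-1}}^{\,b}$ and $(pA)[p]=N$. By (\ref{room}) and induction, $(pA\times B/Q,N)$ has an $(m-d)$-system. Again by (\ref{room}),
$$
|(A\times B/Q)/N|=p^{b(\ell-1)+m-d}\leq p^{2(m-d)} ,
$$
so Lemma \ref{extend} completes the proof.
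\end{proof}

\begin{theorem}\label{exist}
Let $1\leq b\leq c$ and $L=\lfloor c/b\rfloor$. Let $G$ have order $p^{2c+b}$ and type $(e_1,\ldots,e_s)$. If
$$
\sum_{i>b}\min(e_i,L)\geq c ,
$$
then $G$ contains a $(2c,b)$-set relative to an elementary abelian subgroup.
\end{theorem}
\begin{proof}
Put $\ell=\min(e_{b+1},L)$, so that $1\leq\ell\leq c/b$. The first $b$ cyclic factors of $G$ contain a subgroup $A\cong\mathbb{Z}_{p^\ell}^{\,b}$. For $i>b$ we have $\min(e_i,\ell)=\min(e_i,L)$. So the remaining factors contain a subgroup $B$ of order $p^c$ and exponent at most $p^\ell$. Proposition \ref{system} gives a $c$-system on $(A\times B,A[p])$. Lemma \ref{extend} gives one on $(G,A[p])$, and it has a single member.
\end{proof}

The necessary and the sufficient condition can now be compared.

\begin{theorem}\label{class}
Let $1\leq b\leq c$ and $p>c+1$. Let $G$ have order $p^{2c+b}$ and type $(e_1,\ldots,e_s)$, with $e_{b+1}\neq\lfloor c/b\rfloor+1$. Then $G$ contains a $(p^{2c},p^b,p^{2c},p^{2c-b})$ relative difference set if and only if
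$$
e_1+\cdots+e_b\leq c+b ,\qquad\text{that is,}\qquad \sum_{i>b}e_i\geq c .
$$
The condition is necessary without the hypothesis on $e_{b+1}$.
\end{theorem}
\begin{proof}
If such a set exists, Theorem \ref{bound} gives $\sum_{i>b}e_i\geq c-\frac{c}{p-1}>c-1$. The sum is an integer, so it is at least $c$.

Conversely, assume the condition and put $L=\lfloor c/b\rfloor$. From $be_b\leq c+b$ we get $e_{b+1}\leq e_b\leq L+1$. By hypothesis $e_{b+1}\leq L$. Hence $\sum_{i>b}\min(e_i,L)=\sum_{i>b}e_i\geq c$, and Theorem \ref{exist} applies.
\end{proof}

For $b=1$ the hypothesis on $e_{b+1}$ always holds, and we recover the known criterion $\exp G\leq p^{c+1}$ for these primes. Table \ref{tab} lists what Theorems \ref{exist} and \ref{class} give for small parameters with $b\geq2$.

\begin{table}[htbp]
\caption{Abelian groups of order $p^{2c+b}$ and the existence of $(2c,b)$-sets}
\label{tab}
\begin{center}
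\begin{tabular}{|c|c|c|c|c|l|}
\hline
$(c,b)$ & Primes & Groups & A set exists & No set exists & Types not decided here\\
\hline
$(2,2)$ & $p\geq5$ & $11$ & $4$ & $6$ & $(2,2,2)$\\
\hline
$(3,2)$ & $p\geq5$ & $22$ & $7$ & $13$ & $(2,2,2,2)$, $(3,2,2,1)$\\
\hline
$(3,3)$ & $p\geq5$ & $30$ & $7$ & $22$ & $(2,2,2,2,1)$\\
\hline
$(4,2)$ & $p\geq7$ & $42$ & $18$ & $23$ & $(3,3,3,1)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{example}
Let $p\geq5$ and $b=c=2$. The groups $\mathbb{Z}_{p^3}\times\mathbb{Z}_p^3$ and $\mathbb{Z}_{p^3}\times\mathbb{Z}_{p^2}\times\mathbb{Z}_p$ have the same order and the same exponent $p^{c+1}$. The first contains a $(p^4,p^2,p^4,p^2)$ relative difference set, and the second does not. The analogue $\mathbb{Z}_8\times\mathbb{Z}_4\times\mathbb{Z}_2$ of the second group is the one excluded from the classification of $(16,4,16,4)$ relative difference sets in \cite{Schmidt1997}.
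\end{example}

\begin{example}
Let $p\geq11$, $b=2$ and $c=6$. The group of type $(6,2,2,2,2)$ contains a $(12,2)$-set. The groups of type $(7,2,2,2,1)$ and $(5,4,2,2,1)$ have the same order and rank, and they contain none.
\end{example}

For functions at the Nyberg bound there is no exceptional case.

\begin{corollary}\label{pn}
Let $p>c+1$, and let $H$ be an abelian group of order $p^{2c}$. There is a perfect nonlinear function $H\to\mathbb{Z}_p^{\,c}$ if and only if $\operatorname{rank}H\geq c$. The same criterion holds for functions $H\to\mathbb{Z}_p^{\,b}$, $b\leq c$, provided $H$ has at most $b$ cyclic factors of order greater than $p$.
\end{corollary}
\begin{proof}
The group $H$ has at most $c$ cyclic factors of order greater than $p$, so the first statement is a case of the second. Put $N=\mathbb{Z}_p^{\,b}$ and $G=H\times N$. The invariants of $G$ satisfy $e_i\leq1$ for $i>b$. Hence $\sum_{i>b}e_i=\operatorname{rank}G-b=\operatorname{rank}H$, and Theorem \ref{class} gives the necessity.

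Conversely, let $B\cong\mathbb{Z}_p^{\,c}$ be a subgroup of $H$. Apply Proposition \ref{system} with $\ell=1$ and $A=N$, and then Lemma \ref{extend}. We obtain a $(2c,b)$-set in $G$ relative to $N$. Being a transversal of $N$, it is the graph of a function.
\end{proof}

\begin{remark}
By property (ii) of a $c$-system, each Walsh value of each component of the functions just constructed is $p^c$ times a root of unity of $p$-power order. So the components are regular bent functions.
\end{remark}

\section{Planar functions}
In this section $a=b=n$ and $q=p^n$. By \cite{BJS2002}, this covers all abelian $(q,q,q,1)$ relative difference sets of odd order. It includes all planar functions between abelian groups of odd order.

\begin{theorem}\label{rank}
If $G$ contains an $(n,n)$-set, then
$$
\operatorname{rank}G\geq\frac{3p-4}{2p-2}\,n,
\qquad
\log_p|pG|\leq\frac{p}{2p-2}\,n .
$$
\end{theorem}
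\begin{proof}
Since $\frac{p}{2p-2}<1$, Corollary \ref{nyberg} applies with $a=b=n$.
\end{proof}

\begin{example}
Let $p\geq5$ and $f\geq3$. No planar function has domain or range $\mathbb{Z}_{p^f}^{\,k}$, whatever the other group is. Indeed, we would have $\log_p|pG|\geq\frac23n>\frac58n\geq\frac{p}{2p-2}n$.
\end{example}

Theorem \ref{rank} says nothing when $pG$ is small. For that range we use the Galois action on the character values.

\begin{lemma}\label{quad}
Let $R$ be an $(n,n)$-set in a group of exponent $p^e$, $e\geq2$, and put $t=p^{e-1}$. For all integers $i$ and $k$, the equation
\begin{equation}\label{four}
(r_1-r_2-r_3+r_4)+it(r_1-r_2)+kt(r_1-r_3)=0
\end{equation}
has exactly $2q^2-q$ solutions in $R^4$.
\end{lemma}
\begin{proof}
The automorphism $\zeta\mapsto\zeta^{1+kt}$ maps $\chi(R)$ to $\chi^{1+kt}(R)$. It fixes the $p$-th roots of unity, and hence $\sqrt{p^*}$. By Lemma \ref{values}, for each $\chi\notin N^{\perp}$ there is a $p$-th root of unity $\omega_\chi$ with
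$$
\chi^{1+kt}(R)=\omega_\chi^k\,\chi(R)\qquad\text{for all }k.
$$
For $\chi\in N^{\perp}$ the value is rational, and the same formula holds with $\omega_\chi=1$. The number of solutions of (\ref{four}) is therefore
$$
\frac1{|G|}\sum_\chi\chi^{1+(i+k)t}(R)\,\overline{\chi^{1+it}(R)}\,\overline{\chi^{1+kt}(R)}\,\chi(R)
=\frac1{|G|}\sum_\chi|\chi(R)|^4 .
$$
This does not depend on $i$ and $k$. For $i=k=0$ the solutions are the quadruples with $r_1=r_2$, $r_3=r_4$ and those with $r_1=r_3$, $r_2=r_4$. There are $2q^2-q$ of them.
\end{proof}

\begin{theorem}\label{repeat}
If a group of type $(e_1,\ldots,e_s)$ contains an $(n,n)$-set, then $e_1=e_2$.
\end{theorem}
\begin{proof}
We have $s\geq2$ by Theorem \ref{bound}. Suppose $e_1>e_2$. Then $e_1\geq2$, so $n\geq2$ by Theorem \ref{rank}, and $q\geq9$. Put $t=p^{e_1-1}$. The subgroup $M=tG$ has order $p$.

For a quadruple in $R^4$ write
$$
h=r_1-r_2-r_3+r_4,\qquad x=t(r_1-r_2),\qquad y=t(r_1-r_3).
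$$
Here $x,y\in M$, and (\ref{four}) reads $h+ix+ky=0$. We count in two ways the triples consisting of a quadruple and integers $1\leq i,k\leq p-1$ that satisfy this equation. By Lemma \ref{quad} there are $(p-1)^2(2q^2-q)$ such triples. In each of them $h\in M$.

First let $h\neq0$. The number of quadruples with this value of $h$ is
$$
\frac1{q^2}\sum_\chi|\chi(R)|^4\,\overline{\chi(h)}
=q^2+\sum_{\chi\notin N^{\perp}}\overline{\chi(h)}
=q^2-\sum_{\chi\in N^{\perp}}\overline{\chi(h)}\ \leq\ q^2 .
$$
A quadruple that occurs has $x\neq0$ or $y\neq0$, so it occurs with at most $p-1$ pairs $(i,k)$. The $p-1$ nonzero values of $h$ thus contribute at most $(p-1)^2q^2$ triples.

Now let $h=0$. Then $r_1=r_2$ or $r_1=r_3$, so $x=0$ or $y=0$, and $ix+ky=0$ forces $x=y=0$. The number of such quadruples is $2Z-q$, where $Z$ counts the pairs $(r,r')\in R^2$ with $r-r'\in G[t]$. Since $|G[t]|=q^2/p$, we have $Z\leq q+q^2/p$. So this case contributes at most $(p-1)^2(q+2q^2/p)$ triples.

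Comparing the counts gives
$$
2q^2-q\leq q^2+q+\frac{2q^2}{p},\qquad\text{that is,}\qquad q\leq\frac{2p}{p-2}\leq6 .
$$
This contradicts $q\geq9$.
\end{proof}

\begin{corollary}\label{small}
Let $G$ contain an $(n,n)$-set. Then
$$
\log_p\exp G\leq1+\frac{p}{4(p-1)}\,n .
$$
In particular, $G$ is elementary abelian if $n\leq2$, or if $n=3$ and $p\geq5$.
\end{corollary}
\begin{proof}
Theorem \ref{repeat} gives $\log_p|pG|\geq2(e_1-1)$, and Theorem \ref{rank} gives the inequality. In the listed cases its right side is less than $2$.
\end{proof}

\section{Conclusion}
We have proved a bound on the $b$ largest invariants of an abelian $p$-group containing a $(p^a,p^b,p^a,p^{a-b})$ relative difference set. For $a=2c$, $b\leq c$ and $p>c+1$, the bound meets the recursive construction except possibly when $e_{b+1}=\lfloor c/b\rfloor+1$. For these primes it determines exactly which groups of order $p^{2c}$ carry a perfect nonlinear function to $\mathbb{Z}_p^{\,c}$. For planar relative difference sets it raises the rank bound from $n+1$ to $\frac{3p-4}{2p-2}n$, and a counting argument then settles order $p^3$ for $p\geq5$.

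Three questions remain open here. The first is the boundary case $e_{b+1}=\lfloor c/b\rfloor+1$, whose smallest instance is $\mathbb{Z}_{p^2}^{\,3}$. The second is whether $\sum_{i>b}e_i\geq c$ is also necessary for odd primes $p\leq c+1$. The third is whether a group of odd order containing a planar relative difference set is always elementary abelian.

\end{document}
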